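\documentclass{amsart}

\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\DD}{{\mathbb D}}
\newcommand{\cD}{{\mathcal D}}
\DeclareMathOperator{\hol}{Hol}

\begin{document}

\title{Hadamard multipliers and Poisson kernels of concentric disks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mashreghi and Ransford showed that a power series is a Hadamard multiplier of every superharmonically weighted Dirichlet space exactly when a certain triangular matrix is bounded on $\ell^2$, and that the norm of this matrix gives the sharp multiplier bound. We give a short proof from first principles. When the weight is the Poisson kernel, the bound is a summation by parts. Dilation carries it to smaller disks, and a telescoping sum then carries it to all superharmonic weights. Neither the Riesz representation theorem nor the local Douglas formula is assumed.
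\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{S:intro}

\subsection{Weighted Dirichlet spaces}

Throughout, $\hol(\DD)$ is the space of holomorphic functions on the open unit disk $\DD$, and $dA$ is area measure divided by $\pi$. For a Borel function $\omega:\DD\to[0,\infty]$, put
\[
\cD_\omega(f):=\int_\DD|f'|^2\,\omega\,dA \qquad(f\in\hol(\DD)),
\]
and let $\cD_\omega$ consist of the functions for which this integral is finite. A \emph{superharmonic weight} is a superharmonic function $\omega:\DD\to(0,\infty]$ that is not identically infinite. The study of the corresponding spaces goes back to Richter \cite{Ri91} in the harmonic case and to Aleman \cite{Al93} in general. For us the basic example is the Poisson kernel
\[
P(z):=\frac{1-|z|^2}{|1-z|^2}.
\]

\subsection{Hadamard multipliers}

A formal power series $h(z)=\sum_{k\ge0}c_kz^k$ acts on $f(z)=\sum_{k\ge0}a_kz^k$ by
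\[
(h*f)(z):=\sum_{k\ge0}c_ka_kz^k.
\]
It is a \emph{Hadamard multiplier} of $\cD_\omega$ if this action maps $\cD_\omega$ into itself. Associated with $h$ is the matrix
\[
T_h:=
\begin{pmatrix}
c_1 &c_2-c_1 &c_3-c_2 &\dots\\
0 &c_2 &c_3-c_2 &\dots\\
0 &0 &c_3 &\dots\\
\vdots &\vdots &\vdots &\ddots
\end{pmatrix},
\]
whose operator norm on $\ell^2$ is denoted by $\|T_h\|$.

\subsection{Statement of main results}

Our purpose is to give a simple proof of the following theorem of Mashreghi and Ransford \cite[Theorem~1.1]{MR19}.

\begin{theorem}\label{T:main}
For a formal power series $h$, these two conditions are equivalent:
\begin{enumerate}[\normalfont(i)]
\item for each superharmonic weight $\omega$, the series $h$ is a Hadamard multiplier of $\cD_\omega$;
\item the matrix $T_h$ is bounded on $\ell^2$.
\end{enumerate}
When they hold, every superharmonic weight $\omega$ satisfies
\begin{equation}\label{E:main}
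\cD_\omega(h*f)\le\|T_h\|^2\,\cD_\omega(f)\qquad(f\in\cD_\omega),
\end{equation}
and for $\omega=P$ no smaller constant will do.
\end{theorem}

This theorem underlies the work on Ces\`aro means in \cite{MPR20,DMNV24}. The arguments closest to ours are the following.
\begin{itemize}
\item The original proof \cite{MR19} uses the Riesz representation theorem to write $\omega$ as an average of Green functions and Poisson kernels. It then invokes the local Douglas formula of Richter and Sundberg \cite{RS91} and Aleman \cite{Al93}, which expresses each of the resulting integrals as the squared $H^2$-norm of a difference quotient. The difference quotient of $h*f$ is constructed as a power series, and interior poles are handled by the maximum principle.
\item Ghara, Gupta and Reza \cite{GGR24} follow the same plan for Dirichlet integrals of higher order, associated with measures on the circle.
\item A more elementary proof of one consequence, the analogue of Fej\'er's theorem, appears in \cite{MR20}. It rests on the same description of $\cD_\omega$, and does not yield Theorem~\ref{T:main}.
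\end{itemize}

We decompose the weight differently. For $\zeta\in\DD\setminus\{0\}$, let $P_\zeta$ be the Poisson kernel of the disk $\{|z|<|\zeta|\}$ with pole at $\zeta$, extended by zero:
\[
P_\zeta(z):=
\begin{cases}
P(z/\zeta)=\dfrac{|\zeta|^2-|z|^2}{|\zeta-z|^2}, &|z|<|\zeta|,\\[2mm]
0, &|z|\ge|\zeta|.
\end{cases}
\]

\begin{theorem}\label{T:approx}
Given a superharmonic weight $\omega$, there are finite positive measures $\mu_n$ on $\DD\setminus\{0\}$ such that the functions
\[
\omega_n(z):=\int P_\zeta(z)\,d\mu_n(\zeta)
\]
satisfy $\omega_n\le\omega$ and $\omega_n\to\omega$ pointwise on $\DD$.
\end{theorem}

The advantage is that all the $P_\zeta$ are dilates of one weight, and Hadamard multiplication commutes with dilation. So only $P$ has to be examined, and only on functions holomorphic across the unit circle, where every series in sight converges geometrically. Green functions, boundary behavior and the space $H^2$ do not enter.

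The textbook facts that we need are listed in \S\ref{S:background}. Theorem~\ref{T:approx} is proved in \S\ref{S:approx} and Theorem~\ref{T:main} in \S\ref{S:main}. Some comments on the origin and scope of the method are gathered in \S\ref{S:conclusion}.

\section{Background on superharmonic weights}\label{S:background}

For $0<r<1$, let $m_r$ be normalized arc length on the circle $|\zeta|=r$. If $v\in L^1(m_r)$, then its Poisson integral $\int P_\zeta(z)v(\zeta)\,dm_r(\zeta)$ is harmonic for $|z|<r$. It equals $v(z)$ there if $v$ is harmonic on a larger concentric disk.

A superharmonic weight $\omega$ is lower semicontinuous, belongs to each $L^1(m_r)$, and dominates its Poisson integrals:
\begin{equation}\label{E:super}
u_r(z):=\int P_\zeta(z)\,\omega(\zeta)\,dm_r(\zeta)\le\omega(z)\qquad(|z|<r<1).
\end{equation}
All this can be found in \cite[\S\S1.2, 2.4, 2.5]{Ra95}, and we use no other potential theory.

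\section{Proof of Theorem~\ref{T:approx}}\label{S:approx}

\begin{proof}
Define $u_r$ by \eqref{E:super} for $r<1$, and put $u_1:=0$. If $0<r<s\le1$, then $u_s$ is harmonic and at most $\omega$ on $\{|z|<s\}$. Hence $(\omega-u_s)\,dm_r$ is a finite positive measure, and
\[
\int P_\zeta(z)\,(\omega-u_s)(\zeta)\,dm_r(\zeta)=
\begin{cases}
u_r(z)-u_s(z), &|z|<r,\\
0, &|z|\ge r.
\end{cases}
\]
Set
\[
d\mu_n:=\sum_{k=1}^{n-1}\bigl(\omega-u_{(k+1)/n}\bigr)\,dm_{k/n}.
\]
Fix $z\in\DD$, and let $r_n$ be the least multiple of $1/n$ exceeding $|z|$. The sum for $\omega_n(z)$ telescopes:
\[
\omega_n(z)=\sum_{|z|<k/n<1}\bigl(u_{k/n}(z)-u_{(k+1)/n}(z)\bigr)=u_{r_n}(z)\le\omega(z).
\]

To prove convergence, let $0<\lambda<\omega(z)$. By lower semicontinuity, there is $\delta>0$ such that $\omega(\zeta)>\lambda$ whenever $|\zeta-z|<\delta$. For large $n$ we have $r_n<1$. On the circle $|\zeta|=r_n$, the kernel $P_\zeta(z)$ then has mean $1$, and it is at most $(r_n^2-|z|^2)/\delta^2$ where $|\zeta-z|\ge\delta$. Therefore
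\[
\omega_n(z)=u_{r_n}(z)\ge\lambda\Bigl(1-\frac{r_n^2-|z|^2}{\delta^2}\Bigr).
\]
The right side tends to $\lambda$, since $r_n\to|z|$. As $\lambda$ was arbitrary, $\omega_n(z)\to\omega(z)$.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:main}

For $f(z)=\sum_{k\ge0}a_kz^k$ holomorphic near $\overline{\DD}$, let $t(f)=(t_j)_{j\ge1}$ be the sequence of tails, $t_j:=\sum_{k\ge j}a_k$.

\begin{lemma}\label{L:tails}
Let $f$ be holomorphic near $\overline{\DD}$. Suppose either that $f$ is a polynomial or that the coefficients $c_k$ of $h$ are bounded. Then
\[
\cD_P(f)=\|t(f)\|_{\ell^2}^2
\quad\text{and}\quad
\cD_P(h*f)=\|T_h\,t(f)\|_{\ell^2}^2.
\]
\end{lemma}

\begin{proof}
Since $P(re^{i\theta})=\sum_{n\in\mathbb Z}r^{|n|}e^{in\theta}$, polar coordinates give, for $k,l\ge1$,
\[
kl\int_\DD z^{k-1}\overline{z}^{\,l-1}P\,dA
=kl\int_0^1 2r^{k+l+|k-l|-1}\,dr
=\frac{kl}{\max(k,l)}=\min(k,l).
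\]
The $a_k$ decay geometrically, so we may integrate term by term:
\[
\cD_P(f)=\sum_{k,l\ge1}\min(k,l)\,a_k\overline{a_l}
=\sum_{j\ge1}\sum_{k,l\ge j}a_k\overline{a_l}
=\sum_{j\ge1}|t_j|^2.
\]
This identity also applies to $h*f$, which is holomorphic near $\overline{\DD}$. Summing by parts, we find that the $j$-th tail of $h*f$ is
\[
\sum_{k\ge j}c_k(t_k-t_{k+1})=c_jt_j+\sum_{k>j}(c_k-c_{k-1})t_k,
\]
which is the $j$-th entry of $T_h\,t(f)$.
\end{proof}

\begin{proof}[Proof that (ii) implies (i) and \eqref{E:main}]
Let $\omega$ be a superharmonic weight and let $f\in\cD_\omega$. The diagonal entries $c_k$ of $T_h$ are bounded, so $h*f\in\hol(\DD)$.

For $0<|\zeta|<1$, the dilate $f_\zeta(z):=f(\zeta z)$ is holomorphic near $\overline{\DD}$, and $(h*f)_\zeta=h*f_\zeta$. A linear change of variable gives $\cD_{P_\zeta}(f)=\cD_P(f_\zeta)$, and likewise for $h*f$. Thus, by Lemma~\ref{L:tails},
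\[
\cD_{P_\zeta}(h*f)=\|T_h\,t(f_\zeta)\|_{\ell^2}^2
\le\|T_h\|^2\|t(f_\zeta)\|_{\ell^2}^2
=\|T_h\|^2\,\cD_{P_\zeta}(f).
\]
Integrate this against the measure $\mu_n$ of Theorem~\ref{T:approx}. By Tonelli's theorem,
\[
\cD_{\omega_n}(h*f)\le\|T_h\|^2\,\cD_{\omega_n}(f)\le\|T_h\|^2\,\cD_\omega(f).
\]
Letting $n\to\infty$ and applying Fatou's lemma, we obtain \eqref{E:main}, and with it (i).
\end{proof}

\begin{proof}[Proof that (i) implies (ii), and that the constant is sharp]
We use (i) only for $\omega=P$. As $P$ is continuous and positive, the mean value property bounds $|f'|^2$ on each compact subset of $\DD$ by a constant times $\cD_P(f)$. Hence $\{f\in\cD_P:f(0)=0\}$ is a Hilbert space under the norm $\cD_P(f)^{1/2}$, and the Taylor coefficients are continuous functionals on it. The map $f\mapsto h*f$ therefore has closed graph, so there is a constant $C$ such that $\cD_P(h*f)\le C\,\cD_P(f)$ on this space.

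Let $C$ be any such constant. A finitely supported sequence $x=(x_k)_{k\ge1}$ equals $t(f)$ for the polynomial $f(z):=\sum_{k\ge1}(x_k-x_{k+1})z^k$. By Lemma~\ref{L:tails},
\[
\|T_hx\|_{\ell^2}^2=\cD_P(h*f)\le C\,\cD_P(f)=C\|x\|_{\ell^2}^2.
\]
So $T_h$ is bounded and $\|T_h\|^2\le C$, which proves both assertions.
\end{proof}

\begin{remark}
The facts about the single weight $P$ are known. The tails $t_j$ are the Taylor coefficients of $(f(z)-f(1))/(z-1)$, so the first identity in Lemma~\ref{L:tails} is the elementary case of the formula of Richter and Sundberg \cite{RS91}; compare \cite[\S2]{MR20}. The interpretation of $T_h$ as the matrix of $f\mapsto h*f$ on $\cD_P$, and the closed graph argument, come from \cite{MR19}. For monomials, the summation by parts is the eigenvector computation of \cite[Lemma~2.1]{DMNV24}. What differs here is the passage from $P$ to a general weight.
\end{remark}

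\section{Concluding remarks and questions}\label{S:conclusion}

(1) The functions $u_r$ are the classical Poisson modifications of $\omega$, restricted to the disks $|z|<r$. The telescoping sum in \S\ref{S:approx} is a discrete relative of Hadamard's variational formula, for which see Hedenmalm and Nieminen \cite[\S3]{HN14}. For concentric disks, that formula reads
\[
\log\Bigl|\frac{1-\overline{w}z}{z-w}\Bigr|
=\int_0^1\!\int P_\zeta(z)P_\zeta(w)\,dm_r(\zeta)\,\frac{dr}{r}.
\]
It explains why Green functions can be dispensed with, although the proof does not use it. We know of no earlier application of this idea to Hadamard multipliers.

\medskip
(2) The proof of Theorem~\ref{T:approx} needs only that the positive function $\omega$ be lower semicontinuous, integrable on the circles $|\zeta|=r$, and subject to \eqref{E:super}. These properties survive multiplication by $\phi(|z|)$, where $\phi$ is positive, continuous and decreasing, because $\phi(r)u_r(z)\le\phi(|z|)\omega(z)$ for $|z|<r$. So \eqref{E:main} also holds, with the same constant, for all the weights $(1-|z|^2)^\alpha\omega(z)$ with $\alpha>0$ and $\omega$ a superharmonic weight. In general these are not superharmonic.

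\medskip
(3) The passage from $P$ to $\omega$ does not depend on the exponent $2$. Let $0<p<\infty$ and $h\in\hol(\DD)$, and suppose that
\[
\int_\DD|(h*f)'|^p\,P\,dA\le C\int_\DD|f'|^p\,P\,dA
\]
for all polynomials $f$. Taking limits of Taylor polynomials extends this to all $f$ holomorphic near $\overline{\DD}$. Apply it to $f_\zeta$ and multiply by $|\zeta|^{2-p}$. The result is the same inequality with $P_\zeta$ in place of $P$, for every $f\in\hol(\DD)$. By Theorem~\ref{T:approx} and Fatou's lemma, it then holds for every superharmonic weight, with the same $C$. For $p\ne2$, can the series $h$ with this property be described in terms of their coefficients?

\end{document}
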